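\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,float}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem*{thmD}{Theorem D}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title[Elementary bounds for normal coverings]{Elementary bounds for normal coverings of symmetric and alternating groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bubboloni and Praeger showed that the least number of conjugacy classes of proper subgroups covering $S_n$ or $A_n$ lies between explicit multiples of $\phi(n)$ and of $n$. We give a short proof of their bounds for all degrees, slightly improving two of them. The proof does not use the classification of finite simple groups. It is elementary, except that in nine small degrees we consult Sims' list of primitive groups.
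\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a finite non-cyclic group. A \emph{basic set} for $G$ is a set of proper subgroups, called its \emph{components}, whose conjugates cover $G$. These conjugates form a \emph{normal covering}, and $\gamma(G)$ denotes the least size of a basic set. The conjugates of one proper subgroup never cover a finite group, so $\gamma(G)\geq2$. The parameter matters in Galois theory: an integer polynomial with Galois group $G$ which has a root modulo every prime, but no rational root, has at least $\gamma(G)$ irreducible factors (see \cite{BB,BP}).

In \cite{BP}, D. Bubboloni and C. E. Praeger bounded $\gamma(S_n)$ and $\gamma(A_n)$ from both sides for every $n$. The difficulty lies in the lower bounds. Their proof uses three consequences of the classification of finite simple groups: the list of $2$-transitive groups, the list of primitive groups containing an $n$-cycle, and the minimal degree bound of \cite{LS}. It also uses estimates for the least non-divisor of $n$, and treats $S_n$ for even $n$ in three separate cases. A later theorem of G. A. Jones \cite{J} could replace some of the group theory, but it too rests on the classification. So do the lower bounds linear in $n$ due to Bubboloni, Praeger and P. Spiga \cite{BPS1,BPS3} and to S. Eberhard and C. Mellon \cite{EM}.

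As in \cite{BP}, we count cycle types that force intransitive components. Three changes simplify the argument.
\begin{itemize}
\item[i)] We use two powers of each permutation: a cycle, and a nontrivial permutation disjoint from it. In a primitive group such a pair always produces a $3$-cycle, so there is no list of groups to examine.
\item[ii)] The single family of types $[i,\,n/2+i,\,n/2-2i]$ serves for all even $n$. It gives $\gamma(S_n)\geq\phi(n)/4$, from which the three bounds of \cite{BP} follow.
\item[iii)] The only group whose minimal degree we need contains an $(n-1)$-cycle, and for such a group a double count suffices.
\end{itemize}

\subsection{Main results}

The first two statements contain Theorems A and B of \cite{BP}. The upper bounds are proved in Section~\ref{upper}, with the coverings of \cite{BP}.

\begin{thmA}
Let $n\geq4$. If $n$ is even, then $\gamma(S_n)$ and $\gamma(A_n)$ are at most $\lfloor (n+4)/4\rfloor$. If $n$ is odd, then $\gamma(S_n)\leq (n-1)/2$ and $\gamma(A_n)\leq\lfloor (n+3)/3\rfloor$.
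\end{thmA}

For an interval $I$, let $\phi(I;n)$ count the positive integers in $I$ coprime to $n$. The lower bounds follow from Propositions~\ref{two}, \ref{even} and~\ref{odd}, together with the two lemmas of Section~\ref{numbers}.

\begin{thmB}
Let $n\geq5$.
\begin{description}
\item[(a)] Let $G=S_n$ with $n$ odd, or $G=A_n$ with $n$ even. Then $\gamma(G)\geq\phi(n)/2$. If $n$ is composite and $n\neq8$, then $\gamma(G)\geq\phi(n)/2+1$.
\item[(b)] If $n$ is odd, then $\gamma(A_n)\geq(\phi(n)+2)/4$.
\item[(c)] If $n$ is even, then $\gamma(S_n)\geq\phi(n)/4$ and, with $I,c,d$ as in Table~{\rm\ref{intervals}},
\[
\gamma(S_n)\geq\frac{\phi(I;n)}{c}+1\ \sim\ \frac{\phi(n)}{cd}.
\]
\end{description}
\end{thmB}

\begin{table}[H]
\begin{tabular}{llll}\hline
$n$ even&$I$&$c$&$d$\\ \hline
$3\nmid n$&$[1,(n-1)/3)$&2&3\\
$3\mid n$, $9\nmid n$&$[1,n/9)$&1&9\\
$9\mid n$&$[n/18,n/6)$&1&9\\ \hline
\end{tabular}
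\caption{The data for Theorem B(c).}\label{intervals}
\end{table}

For $n=2^e+1$, the bound in \cite{BP} corresponding to (b) is $\phi(n)/4$. The first inequality of (c) does not appear there.

Besides $\gamma(G)\geq2$, the proof of Theorem B quotes two facts. One is that a primitive subgroup of $S_n$ with a transposition or a $3$-cycle contains $A_n$ \cite[Theorem 13.3]{W}. The other is the list of $2$-transitive groups in nine degrees below $50$, which is needed only for the term $+1$ of (a) in those degrees.

Since $\phi(n)\to\infty$, and $\gamma(S_p)-\gamma(A_p)\geq (p-1)/2-(p+3)/3$ for primes $p\geq5$, we recover Corollary C of \cite{BP}.

\begin{corC}
Both $\gamma(S_n)$ and $\gamma(A_n)$ tend to infinity with $n$, and $\gamma(S_n)-\gamma(A_n)$ is unbounded above.
\end{corC}

As a supplement, Section~\ref{exact} derives the exact values in \cite[Theorem D]{BP}. The lower bound in the case $\varepsilon(n)=2$ below is the only place where we use the classification.

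\begin{thmD}
Let $n\geq5$ have at most two distinct prime divisors. Put $\varepsilon(n)=0$ if $n$ is prime, $\varepsilon(n)=1$ if $n$ is a proper prime power or a product of two primes, and $\varepsilon(n)=2$ otherwise. Then, for $G=S_n$ or $A_n$,
\[
\gamma(G)\leq\phi(n)/2+\varepsilon(n).
\]
Equality holds for $S_n$ with $n$ odd, and for $A_n$ with $n$ even and $n\neq8,12$.
\end{thmD}

The degree $12$ is not excluded in \cite{BP}, but it has to be, since $\gamma(A_{12})=3$. This correction was made in \cite{BPS2}.

\section{Number theoretic preliminaries}\label{numbers}

This section reduces Theorem B(c) to its first inequality. We write $(a,b)$ for the greatest common divisor. For $n\geq3$, exactly $\phi(n)/2$ positive integers below $n/2$ are coprime to $n$.

\begin{lemma}
With $I,d$ as in Table~{\rm\ref{intervals}}, we have $\phi(I;n)\sim\phi(n)/d$.
\end{lemma}

\begin{proof}
The interval $I$ has length $\ell=n/d+O(1)$. If $n$ has $\nu$ distinct prime divisors, inclusion--exclusion gives $|\phi(I;n)-\ell\phi(n)/n|\leq2^{\nu}$. Now $2^\nu/\phi(n)=\prod 2/\phi(q)$, over the prime powers $q$ exactly dividing $n$. The factors are at most $1$, apart from a possible factor $2$ for $q=2$, and the factor for the largest $q$ tends to $0$ as $n\to\infty$.
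\end{proof}

\begin{lemma}
Let $n\geq6$ be even and $I,c$ as in Table~{\rm\ref{intervals}}. Every integer $g\geq\max\{2,\phi(n)/4\}$ satisfies $g\geq\phi(I;n)/c+1$.
\end{lemma}

\begin{proof}
Put $u=\phi(I;n)$. For $n=6,8,10,12,14$ we have $u=0,1,1,1,2$, so $u\leq c$. Now let $n\geq16$.

Suppose that $3\nmid n$. Take the integers $n/2-1$, $n/2-3$ if $4\mid n$, and $n/2-2$, $n/2-4$ otherwise. Both are coprime to $n$ and at least $(n-1)/3$. So $u\leq\phi(n)/2-2$, that is, $u/2+1\leq\phi(n)/4$.

Suppose that $n=3m$. The integers counted by $u$ are coprime to $m$ and less than $m/2$. If $3\mid m$, then $u\leq\phi(m)/2=\phi(n)/6$. If $3\nmid m$, then $3$ has both properties but is not counted, so $u<\phi(m)/2=\phi(n)/4$. In each case $u<g$.
\end{proof}

\section{Group theoretic preliminaries}

\subsection{Cycle types and components}

From now on $G$ is $S_n$ or $A_n$, acting on $\Omega=\{1,\dots,n\}$. The \emph{type} of a permutation is the list of its cycle lengths, fixed points included. A type with $r$ entries has the parity of $n-r$. A group \emph{contains} a type if it has an element of that type.

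For $1\leq k<n$ put $P_k=(S_k\times S_{n-k})\cap G$. It contains a type occurring in $G$ exactly when some of the entries add up to $k$. We identify conjugate components, in particular $P_k$ and $P_{n-k}$. By enlarging components, we always assume that the intransitive members of a basic set have the form $P_k$.

Call a type \emph{rigid} if every transitive subgroup of $S_n$ containing it contains $A_n$. A rigid type, odd if $G=S_n$ and even if $G=A_n$, must lie in an intransitive component of every basic set for $G$.

\subsection{Groups containing a cycle}

The first lemma is due to C. Jordan and is often attributed to Marggraff; see \cite{LT} and \cite[Section 3]{J}. We include a proof by the classical method of Jordan sets.

\begin{lemma}\label{jordan}
A primitive group $H\leq S_n$ containing a $k$-cycle $c$, where $2\leq k<n$, is $(n-k+1)$-transitive.
\end{lemma}

\begin{proof}
Call $\Gamma\subseteq\Omega$ a \emph{Jordan set} if the pointwise stabilizer of $\Omega\setminus\Gamma$ in $H$ is transitive on $\Gamma$. The support $\Delta$ of $c$ is a Jordan set, and so is the union of two Jordan sets that meet.

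Let $j\in\{1,2\}$ with $k\leq n-j$. Choose a Jordan set $\Gamma\supseteq\Delta$ maximal subject to $|\Gamma|\leq n-j$, and put $L=\Omega\setminus\Gamma$. We claim that distinct $H$-translates of $L$ share fewer than $j$ points. If $\Gamma^g\neq\Gamma$ meets $\Gamma$, then $|L\cap L^g|<j$ by maximality. Such a $g$ exists by primitivity, so $2|\Gamma|-1\geq n-1$. Hence any translate $\Gamma^g$ disjoint from $\Gamma$ is its complement, and then $L\cap L^g=\varnothing$. This proves the claim.

For $j=1$ the set $L$ is a block, hence a point. So $H$ is $2$-transitive, which settles the case $k=n-1$.

Let $k\leq n-2$ and take $j=2$. Any two points now lie on a unique translate of $L$, which we call a line. Suppose that $|L|\geq3$. Take distinct $\alpha,\beta\in L$ and $\omega\in\Delta$, and let $L_\alpha,L_\beta$ be the lines joining $\omega$ to $\alpha,\beta$. As $c$ permutes the lines through $\alpha$, the set $L_\alpha\cap\Delta$ is a block for $\langle c\rangle$ on $\Delta$. If $c$ fixes a second point of $L_\alpha$, then $c$ preserves $L_\alpha$ and this block is $\Delta$. Otherwise the block has size $|L|-1$. The same holds for $\beta$. A cycle has at most one block of a given size through $\omega$, so $L_\alpha$ and $L_\beta$ share at least two points. Thus $L_\alpha=L_\beta=L$, although $\omega\notin L$.

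Therefore $|L|=2$ and $H$ is $3$-transitive. The stabilizer of a point of $L$ is primitive of degree $n-1$ and contains $c$. By induction on $n$ it is $(n-k)$-transitive.
\end{proof}

Call an entry $k\geq2$ of a type \emph{isolated} if it is coprime to each of the other entries, and one of those entries exceeds $1$. The $k$-cycle of a permutation $\sigma$ of this type is then a power of $\sigma$, and $\sigma^k\neq1$.

\begin{lemma}\label{isolated}
Let $H\leq S_n$ be transitive, and let $\sigma\in H$ have a cycle of isolated length $k$, with support $\Delta$.
\begin{description}
\item[(a)] If $H$ is primitive, then $H\geq A_n$.
\item[(b)] In any block system for $H$, either $\Delta$ is a union of blocks, or $\Delta$ lies properly in a block which is a union of cycles of $\sigma$.
\end{description}
\end{lemma}

\begin{proof}
(a) The support $S$ of $t=\sigma^k$ is nonempty and disjoint from $\Delta$. Choose $\alpha\in S$ and $\beta\in\Delta$. Since $|S|\leq n-k$, Lemma~\ref{jordan} gives $g\in H$ agreeing on $S$ with the transposition $(\alpha\ \beta)$. Then $t^g=t^{(\alpha\ \beta)}$, so $H$ contains the $3$-cycle $t^{-1}t^g=(\alpha^t\ \beta)(\alpha\ \beta)$.

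(b) A block meeting both $\Delta$ and its complement is preserved by the $k$-cycle. So it contains $\Delta$, and is then preserved by $\sigma$.
\end{proof}

The proof of (b) uses only that the $k$-cycle lies in $H$.

\subsection{Minimal degree}

Let $\mu(H)$ be the least number of points moved by a nontrivial element of $H$. The next proof is a version of A. Bochert's commutator argument \cite{Bo}.

\begin{lemma}\label{bochert}
Let $H\leq S_n$ be transitive and contain an $(n-1)$-cycle, with $H\not\geq A_n$. Then $\mu=\mu(H)\geq4$ and
\[
(n-\mu)\left(\lceil\mu/3\rceil-1\right)\leq(\mu-2)^2.
\]
In particular $n\leq4\mu$. Moreover $n\leq8$ if $\mu=4$, and $n\leq22$ if $\mu\leq6$.
\end{lemma}

\begin{proof}
The group $H$ is $2$-transitive, so $\mu\geq4$. Let $t\in H$ have support $S$ of size $\mu$, let $\alpha\in S$, and let $c\in H$ be an $(n-1)$-cycle fixing $\alpha$. Each point other than $\alpha$ lies in $S^g$ for exactly $\mu-1$ of the $n-1$ elements $g\in\langle c\rangle$.

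Hence $\alpha^t\notin S^g$ for $n-\mu$ of these elements, all different from $1$. For such a $g$, the permutation $t$ does not preserve the support $S^g$ of $u=t^g$, so $[t,u]\neq1$. This commutator fixes every point outside $J\cup J^t\cup J^u$, where $J=S\cap S^g$. Thus $3|J|\geq\mu$, and $S^g$ contains at least $\lceil\mu/3\rceil-1$ of the $\mu-2$ points of $S\setminus\{\alpha,\alpha^t\}$. Each of those points lies in $S^g$ for only $\mu-2$ elements $g\neq1$. This gives the inequality, and $n\leq4\mu$ follows from $(\mu-2)^2\leq\mu(\mu-3)$.
\end{proof}

The following is read from Sims' list of the primitive groups of degree at most $50$, for which see \cite{BL}.

\begin{lemma}\label{sims}
If $n$ occurs in Table~{\rm\ref{small}}, then every $2$-transitive subgroup of $S_n$ not containing $A_n$ lies in a group listed for that degree.
\end{lemma}

\begin{table}[H]
\begin{tabular}{lll|lll}\hline
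$n$&group&$\mu$&$n$&group&$\mu$\\ \hline
9&$AGL_2(3)$, $P\Gamma L_2(8)$&6, 6&21&$P\Gamma L_3(4)$&14\\
12&$PGL_2(11)$, $M_{12}$&10, 8&25&$AGL_2(5)$&20\\
15&$PGL_4(2)$&8&35&none&\\
16&$AGL_4(2)$&8&49&$AGL_2(7)$&42\\
20&$PGL_2(19)$&18&&&\\ \hline
\end{tabular}
\caption{Small $2$-transitive groups and their minimal degrees.}\label{small}
\end{table}

\section{Basic sets and upper bounds}\label{upper}

For a prime $p$ properly dividing $n$, put $W_p=(S_p\wr S_{n/p})\cap G$. It contains every type in $G$ whose entries are all divisible by $p$: cut each cycle into sets of $p$ equally spaced points. It also contains those whose entries are all divisible by $n/p$: colour each cycle periodically with $n/p$ colours. For $n=p\geq5$, put $W_p=AGL_1(p)\cap G$.

Each $P_k$ and $W_p$ is a proper subgroup of $G$ normalized by an odd permutation. Its $G$-conjugates are therefore all its $S_n$-conjugates, and it suffices to check types.

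\begin{proposition}\label{covers}
Let $n\geq4$, with least prime divisor $p$. The following are basic sets for $G$:
\begin{description}
\item[(a)] $\{W_p\}\cup\{P_k:2\leq k<n/2\}$, if $n=p$;
\item[(b)] $\{W_p\}\cup\{P_k:1\leq k<n/2,\ p\nmid k\}$, if $n$ is composite;
\item[(c)] $\{W_p\}\cup\{P_k:1\leq k\leq n/3\}$, if $n$ is odd and $G=A_n$.
\end{description}
\end{proposition}

\begin{proof}
(a) The $P_k$ miss only $[p]$ and $[1,p-1]$, and both lie in $AGL_1(p)$.

(b) A type outside $W_p$ has an entry prime to $p$, and hence at least two. If one of them differs from $n/2$, the type lies in a listed $P_k$. Otherwise $p=2$ and the type is $[n/2,n/2]$, which does lie in $W_2$.

(c) An even type is $[n]$ or has at least three entries.
\end{proof}

These sets prove Theorem A. The set in (a) has $(n-1)/2$ members, and that in (c) has $\lfloor n/3\rfloor+1$. The set in (b) has $\lfloor n/4\rfloor+1$ members if $n$ is even. If $n$ is odd it omits $P_p$, so it has at most $(n-1)/2$.

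\section{Types with two cycles}

Here $n\geq5$, and $G=S_n$ with $n$ odd or $G=A_n$ with $n$ even. Thus a type with an even number of entries occurs in $G$, and is odd if $G=S_n$. The types used in this section come from \cite{BP}. Put
\[
U=\{k: 2\leq k<n/2,\ (k,n)=1\},\qquad |U|=\phi(n)/2-1.
\]

\begin{lemma}\label{forced}
Every basic set for $G$ contains $P_k$ for all $k\in U$.
\end{lemma}

\begin{proof}
In $[k,n-k]$ the entry $n-k$ is isolated, coprime to $n$ and greater than $n/2$. By Lemma~\ref{isolated}(b), a transitive group containing this type is primitive. So the type is rigid, by Lemma~\ref{isolated}(a).
\end{proof}

For composite $n\geq9$ with least prime divisor $p$, define
\begin{equation}\label{test}
T=[s,p,\dots,p],\qquad\text{where $s=6$ if $4\mid n$, and $s=2p$ otherwise.}
\end{equation}
This type has an even number of entries, all divisible by $p$. The $p$th power of a permutation of type $T$ moves exactly $s$ points.

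\begin{proposition}\label{two}
We have $\gamma(G)\geq\phi(n)/2$, with strict inequality if $n$ is composite and $n\neq8$.
\end{proposition}

\begin{proof}
Besides the $P_k$ with $k\in U$, a basic set has a component $M$ containing $[1,n-1]$. This proves the inequality.

Suppose that there is no other component, with $n$ composite and $n\neq8$. Then $n\neq6$ because $\gamma(G)\geq2$, so $n\geq9$. The type $T$ lies in no $P_k$ with $k\in U$, so it lies in $M$. As $T$ has no fixed point, $M$ is transitive, and hence $2$-transitive. Also $M\not\geq A_n$ and $\mu(M)\leq s$. Lemma~\ref{bochert} excludes $n\equiv2\pmod4$. It gives $n\leq22$ if $4\mid n$, and $p\leq n/p\leq7$ if $n$ is odd.

This leaves the nine degrees of Lemma~\ref{sims}. In each of them $\mu(M)>s$, unless $n=9$. For $n=9$ the group $M$ contains both $[9]$ and $[1,8]$. But $AGL_2(3)\leq GL_3(3)$ has no element of order $9$, and the Sylow $2$-subgroups of $P\Gamma L_2(8)$ are elementary abelian.
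\end{proof}

\section{Types with three cycles}

Now $n\geq5$, and $G=S_n$ with $n$ even or $G=A_n$ with $n$ odd. A type with three entries occurs in $G$, and is odd if $G=S_n$. Every basic set has a transitive component, since $G$ contains $n$-cycles.

\begin{proposition}\label{even}
If $n=2h$, then $\gamma(S_n)\geq\phi(n)/4$.
\end{proposition}

\begin{proof}
Consider the $\phi(h)/2-1$ types
\[
T_i=[i,\ h+i,\ h-2i],\qquad 2\leq i<h/2,\quad (i,h)=1.
\]
The entry $i$ is isolated. To see that $T_i$ is rigid, suppose that a permutation $\sigma$ of this type preserves a nontrivial block system, and apply Lemma~\ref{isolated}(b).

If the $i$-cycle is a union of blocks, then the block size divides $(i,2h)$, so it is $2$ and $i$ is even. The other two cycles then have odd length, so some block has one point in each. Now $\sigma^{h-2i}$ fixes one of these points and moves the other, which is impossible. Otherwise a block has size $h+2i$ or $h-i$. The first exceeds $n/2$. The second lies strictly between $n/4$ and $n/2$, so it equals $n/3$. Then $h=3i$, contrary to $(i,h)=1$. Thus $T_i$ is rigid, by Lemma~\ref{isolated}(a).

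For $k\leq h$, the group $P_k$ contains $T_i$ only if $k\in\{i,h-i\}$ or $k=h-2i$. Each alternative determines $i$, so $P_k$ contains at most two of our types. If $h$ is even, the first alternative makes $k$ odd and the second makes $k$ even, so $P_k$ contains at most one. Since $\phi(h)=\phi(n)$ for $h$ odd and $\phi(h)=\phi(n)/2$ for $h$ even, there are always at least $\phi(n)/4-1$ intransitive components. There is also a transitive one.
\end{proof}

For odd $n$ we use the types $[i,i,n-2i]$ of \cite{BP}, omitting $i=1$, and then rule out equality. Recording the intransitive components by a symmetric set $K$ of integers follows \cite{EM}.

\begin{proposition}\label{odd}
If $n=2m+1$, then $\gamma(A_n)\geq(\phi(n)+2)/4$.
\end{proposition}

\begin{proof}
Let $T_i=[i,i,n-2i]$, where $1\leq i<m$ and $(i,n)=1$. The entry $n-2i\geq3$ is coprime to $i$ and to $n$, and $n-i>n/2$. By the proof of Lemma~\ref{isolated}(b), a transitive group containing $T_i$ is primitive. By Lemma~\ref{isolated}(a), the type $T_i$ is then rigid for all $i$ in
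\[
F=\{i:2\leq i<m,\ (i,n)=1\},\qquad |F|=\phi(n)/2-2.
\]
The group $P_k$ contains $T_i$ exactly when $k\equiv\pm i$ or $k\equiv\pm2i\pmod n$, and each alternative determines $i$. So there are at least $|F|/2$ intransitive components, and $\gamma(A_n)\geq\phi(n)/4$. As $\phi(n)$ is even, it remains to exclude equality.

Suppose that a basic set has $\phi(n)/4$ members. Then $\phi(n)$ is a multiple of $4$ and at least $8$, so $n\geq13$ and $n\neq23$. Our count is exact. There is a single transitive component $M$, each intransitive component contains two types $T_i$ with $i\in F$, and each such type lies in only one component.

Let $K$ be the set of $k\in\{1,\dots,n-1\}$ for which $P_k$ is a component, so that $K=n-K$. By exactness, the members of $K$ are coprime to $n$ and differ from $1,2,m$. For $i\in F$ we have $3i\neq n$, so $P_i$ and $P_{2i}$ are not conjugate, and exactly one of them is a component. Hence:
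\begin{itemize}
\item[(1)] if $i\in F\setminus K$, then $2i\in K$;
\item[(2)] if $i\leq m$, then $i$ and $2i$ are not both in $K$.
\end{itemize}
A type with three entries, none in $K$, lies in $M$. This applies to $T_1=[1,1,n-2]$, so $M$ is primitive. Lemma~\ref{isolated}(a) now gives:
\begin{itemize}
\item[(3)] a type with three entries, one of them isolated, has an entry in $K$.
\end{itemize}

In $[2,m-1,m]$ the odd entry is isolated, so $m-1\in K$. By (2), $n-3\notin K$, that is, $3\notin K$. From $2\notin K$ we get $4\in K$ and $8\notin K$. The type $[2,8,n-10]$ then gives $10\in K$, whence $5\notin K$. Thus $[3,5,n-8]$ has no entry in $K$. By (3), neither $3$ nor $5$ is isolated, so $n\equiv8\pmod{15}$.

As $n$ is odd and $n\neq23$, we have $n\geq53$. From $3,8\notin K$, rules (1) and (2) give $12,32\notin K$. The type $[2,32,n-34]$ gives $34\in K$, whence $17\notin K$. So $[5,12,n-17]$ has no entry in $K$. Its entry $5$ is isolated because $n\equiv3\pmod5$, contradicting (3).
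\end{proof}

This completes the proof of Theorem B.

\section{Exact values when $n$ has at most two prime divisors}\label{exact}

Here we quote two results that depend on the classification. Both concern a primitive group $H\leq S_n$ with $H\not\geq A_n$.
\begin{itemize}
\item[(i)] If $H$ contains an $(n-1)$-cycle, $n>12$, and $n$ is not a prime power, then $H\leq PGL_2(n-1)$ with $n-1$ prime, or $n=24$ and $H=M_{24}$. This is due to P. M\"uller; see \cite[Theorem 1.2(2)]{J}.
\item[(ii)] We have $\mu(H)>2(\sqrt n-1)$; see \cite[Corollary 3]{LS}.
\end{itemize}
The coverings below, and the idea of playing a type for $p$ against a type for $q$, are from \cite[Section 7]{BP}; see also \cite[Section 3]{BPS2}.

\begin{proof}[Proof of Theorem D]
For prime powers the upper bound is Proposition~\ref{covers}(a),(b). Let $n$ have two prime divisors $p<q$. A type in neither $W_p$ nor $W_q$ has entries $a,b$ with $p\nmid a$ and $q\nmid b$. If neither is coprime to $n$, then they are distinct and $a+b$ is coprime to $n$. So $W_p$, $W_q$ and the $P_k$ with $k<n/2$ and $(k,n)=1$ form a basic set. If $n=pq$ we may omit $W_q$, since $W_p$ contains the types with all entries divisible by $q$. This proves the upper bound.

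Proposition~\ref{two} gives the asserted equalities when $\varepsilon(n)\leq1$. Let $G$ be as in that proposition, with $\varepsilon(n)=2$ and $n\neq12$, so that $n\geq18$. If equality fails, some basic set consists of the $P_k$ with $k\in U$, a group $H$ containing $[1,n-1]$, and one more group $M$. The group $H$ fixes a point or is as in (i).

Put $a=p$ and $b=q$, except that $a=10$ and $b=9$ if $n=24$. Thus $(a,n)=p$ and $(b,n)=q$. Consider $[a,n-a]$, $[b,n-b]$ and the type $T$ of \eqref{test}. None lies in a $P_k$ with $k\in U$. Each has unequal entries and no fixed point, whereas a fixed-point-free element of $PGL_2(n-1)$ has cycles of equal length. If $n=24$, each has a nontrivial power moving at most $10$ points, whereas $\mu(M_{24})=16$. So none lies in $H$, and all three lie in $M$. In particular $M$ is transitive and $M\not\geq A_n$.

Suppose that $M$ preserves a system of $d>1$ blocks of size $e>1$. The two cycles of an element of type $[a,n-a]$ are either unions of blocks, or each is spread evenly over all the blocks. So $e$ or $d$ divides $(a,n)=p$. Likewise $e$ or $d$ divides $q$, and then $n=pq$, a contradiction.

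Hence $M$ is primitive, and (ii) gives $2(\sqrt n-1)<s$. For even $n$ this means $n<16$, and for odd $n$ it means $n<(p+1)^2<p^2q$. Both are impossible.
\end{proof}

\end{document}
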